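# Stability of polarized states in a spatially inhomogeneous alignment model with symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kinetic Cucker–Smale equation with noise, self-propulsion and spatial transport, for an even interaction kernel which may be a Dirac mass. Its phase transition has been analyzed for solutions that do not depend on the position. We prove that polarized states are nonlinearly asymptotically stable under perturbations of all wavelengths when the noise is below a universal constant. This constant does not depend on the dimension $d\ge2$, the strength of the self-propulsion or the kernel. Perturbations decay at the rate of the heat equation in the whole space, and exponentially on a torus of any size. In high dimension no condition on the noise is needed, so the inhomogeneous and homogeneous models have the same stability threshold.

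## 1. Introduction.

A basic question about collective motion is whether a group of agents who only see their neighbors can keep a common direction in spite of noise. Barbaro, Cañizo, Carrillo and Degond [3] proposed to study it with the equation
$$
\partial_tf+v\cdot\nabla_xf=D\,\Delta_vf+\nabla_v\cdot\big[(\nabla\psi_\alpha(v)+v-\mathbf u_f)f\big],\qquad \mathbf u_f=\frac{K*\int vf\,dv}{K*\int f\,dv},\tag{1.1}
$$
where $\psi_\alpha(v)=\frac\alpha4|v|^4-\frac\alpha2|v|^2$. The parameters $\alpha>0$ and $D>0$ measure the self-propulsion and the noise. We take $d\ge2$, $v\in\mathbb R^d$, and $x\in\Omega$, where $\Omega$ is $\mathbb R^d$ or a flat torus. The convolution acts on $x$, and $K$ is an even probability measure with finite second moment. Local alignment corresponds to $K=\delta_0$.

Let $G_{\mathbf u}$ be the probability density proportional to $\exp\big(-\frac1D(\frac12|v-\mathbf u|^2+\psi_\alpha(v))\big)$. For solutions independent of $x$, the following is known.

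**Proposition 1.1** ([16, Theorem 1.1]). *There is $D_*>0$ with the following properties. For $D\ge D_*$, the only stationary state of unit mass is $G_0$, and it is stable. For $D<D_*$, the state $G_0$ is unstable, and the other stationary states form a stable family $\{G_{\mathbf u}:|\mathbf u|=r(D)\}$ with $r(D)>0$.*

Surin [19] proved that, for $D<D_*$, homogeneous solutions of low free energy select a single polarized state, and obtained rates. These results rely on the decay of the free energy, which is lost when $f$ depends on $x$.

We set $\mathcal S=r(D)\,\mathbb S^{d-1}$ if $D<D_*$, and $\mathcal S=\{0\}$ otherwise. For $\mathbf u\in\mathcal S$, let
$$
X_{\mathbf u}=L^2(\mathbb R^d,G_{\mathbf u}^{-1}dv),\qquad \|h\|_*=\|h\|_{W^{d+2,1}(\Omega;X_{\mathbf u})}.
$$
Our assumption is
$$
\min\Big\{\frac{\alpha D}{1+\alpha},\ \frac1d\Big\}\le\varepsilon_0 ,\tag{H}
$$
where $\varepsilon_0>0$ is a numerical constant, independent of $d$, $\alpha$, $D$, $K$ and $\Omega$. The first theorem concerns the whole space, where all wavelengths are present.

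**Theorem 1.1.** *Assume (H), $\Omega=\mathbb R^d$ and $\mathbf u\in\mathcal S$. There are $\eta_0,M>0$ such that, if $f_{\rm in}\ge0$ and $\eta:=\|f_{\rm in}-G_{\mathbf u}\|_*\le\eta_0$, then (1.1) has a global nonnegative solution with initial datum $f_{\rm in}$, and for all $t\ge0$ and $2\le p\le\infty$,*
$$
\|f(t)-G_{\mathbf u}\|_{L^p(\mathbb R^d;X_{\mathbf u})}+\|\mathbf u_f(t)-\mathbf u\|_{L^p(\mathbb R^d)}\le M\eta\,(1+t)^{-\frac d2(1-\frac1p)}.
$$

On a torus, the perturbation may rotate the flock, and a limiting direction is selected.

**Theorem 1.2.** *Assume (H), $D\ne D_*$ and $\mathbf u\in\mathcal S$, and let $\Omega$ be any flat torus. There are $\eta_0,M,\Lambda>0$ with the following property. If $f_{\rm in}\ge0$ has mass $|\Omega|$ and $\eta:=\|f_{\rm in}-G_{\mathbf u}\|_*\le\eta_0$, then (1.1) has a global nonnegative solution with initial datum $f_{\rm in}$, and there is $\mathbf u_\infty\in\mathcal S$ such that $|\mathbf u_\infty-\mathbf u|\le M\eta$ and*
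$$
\sup_{x\in\Omega}\Big(\|f(t,x,\cdot)-G_{\mathbf u_\infty}\|_{X_{\mathbf u}}+|\mathbf u_f(t,x)-\mathbf u_\infty|\Big)\le M\eta\,e^{-\Lambda t}.
$$

The solutions are unique among those that are small in the norms of Section 5. The constants $\eta_0$, $M$, $\Lambda$ depend on the parameters. Assumption (H) covers three situations.

* Small noise, $D\le\varepsilon_0$, in every dimension and for every $\alpha$.
* Weak self-propulsion, $\alpha\le\varepsilon_0$, in every dimension and for every $D\le D_*$ (Lemma 2.2 gives $D_*\le1$).
* All $\alpha$ and all $D$ when $d\ge1/\varepsilon_0$. The stability threshold of (1.1) is then exactly $D_*$.

We have not computed $\varepsilon_0$. In low dimension, the range $\alpha D/(1+\alpha)>\varepsilon_0$ is not settled here.

To our knowledge, the stability of polarized states of (1.1) under perturbations depending on $x$ was open. Hydrodynamic limits are derived formally in [1, 4], and a related inhomogeneous model is simulated in [7]. Choi [8] treated local alignment without self-propulsion, where there is no phase transition. For the local kinetic Vicsek equation, Bouin and Frouvelle [6] proved the stability of the isotropic state below the threshold. The closest results on polarized states are those of Merino-Aceituno, Schmeiser and Winter [17] for the Vicsek–BGK equation, and of Gu and He [14] for the Vicsek equation with a smooth kernel. Both hold near the threshold, on a torus that is small compared with the mean free path. For the macroscopic Toner–Tu model, see [9].

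The difficulty is the absence of an entropy, even after linearization. The quadratic form used in [16, 19] is dissipated by the alignment operator but is not conserved by the transport. The weighted $L^2$ norm is conserved by the transport but is not dissipated. We locate the eigenvalues directly, and express the defect of dissipation through the generalized collision invariants of Degond and Motsch [11]. We then compare it with the damping created by the transport, in the spirit of [18]. This comparison requires estimates that are uniform in $d$, as $\alpha\to\infty$ and as $D\to D_*$.

The plan is as follows. Section 2 normalizes the problem and proves a Poincaré inequality with a universal constant. Section 3 estimates the collision invariants. Section 4 proves linear stability at all wave numbers, and Section 5 proves the two theorems.

## 2. Preliminary results.

The letters $C$, $c$ and the symbol $O(\cdot)$ refer to universal positive constants. Constants that may depend on $d,\alpha,D,K,\Omega$ are written $C'$, $c'$.

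### 2.1. Normalization and notation.

Take $\mathbf u=|\mathbf u|\,\mathbf e_1\in\mathcal S$ and set $\theta=D^{-1}\int v_2^2\,G_{\mathbf u}\,dv$. An angular integration by parts gives $\int v_1G_{\mathbf u}\,dv=\theta|\mathbf u|$, so $\theta=1$ if $D<D_*$. By [19, Lemma 3.4], in which $\mathcal V''(0)=1-\theta$, we have $\theta=1$ if $D=D_*$ and $\theta<1$ if $D>D_*$.

We measure $v$, $t$ and $x$ in the units $\sqrt{\theta D}$, $\theta$ and $\theta\sqrt{\theta D}$. We set $\gamma=\theta^2\alpha D$, and from now on write $\alpha$ for $1-\theta+\theta\alpha>0$. With $r=|v|$, the equation becomes
$$
\partial_tf+v\cdot\nabla_xf=\Delta f+\nabla\cdot[(\mu v-\theta\mathbf u_f)f],\qquad \mu=1+m,\quad m=\gamma(r^2-L^2),\quad L^2=\alpha/\gamma .
$$
The stationary state is
$$
G\propto\exp\big(-\tfrac\gamma4r^4-\tfrac{1-\alpha}2r^2+uv_1\big),
$$
with $u\ge0$, and $u=0$ if $\theta<1$. Our small parameter is
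$$
\varepsilon=\frac{\gamma}{1+\alpha},\qquad\text{which satisfies}\qquad \varepsilon L^2\le1 .
$$
Since $\theta\le1$, it is at most the original quantity $\alpha D/(1+\alpha)$. Lemma 2.2 will give $\varepsilon\le2/d$. Thus (H) implies $\varepsilon\le2\varepsilon_0$.

We write $\langle\cdot\rangle$ for the mean with respect to $G$, $\|\cdot\|_p$ for the norm of $L^p(G)$, and $\|\cdot\|=\|\cdot\|_2$. Let
$$
w=v-u\mathbf e_1,\qquad s=v_2,\qquad v_\perp=(0,v_2,\dots,v_d),\qquad\kappa_i=\langle w_i^2\rangle,\qquad \kappa=\kappa_1 .
$$
By construction, $\langle w\rangle=0$ and $\kappa_i=1$ for $i\ge2$. The adjoint of the gradient is $\nabla^*Y=(w+mv)\cdot Y-\nabla\cdot Y$. We set
$$
A=\nabla^*\nabla,\qquad \mathcal E(g,h)=\langle\nabla g\cdot\nabla h\rangle,\qquad V=H^1(G).
$$
We denote by $NF$ the solution with mean zero of $A(NF)=F-\langle F\rangle$.

Conjugation by $\sqrt G$ turns $A$ into a Schrödinger operator with a polynomial potential equivalent to $\gamma^2r^6/4$ at infinity. Hence $V$ embeds compactly in $L^2(G)$, and $\|rg\|\le C'\|g\|_V$ (compare [19, Lemma 5.8]). Moreover $\sqrt G\,NF$ is a Schwartz function when $F$ is a polynomial. This justifies the integrations by parts below.

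The rotation field $\mathcal R=v_1\partial_2-s\,\partial_1$ satisfies
$$
\langle\mathcal RF\rangle=u\langle sF\rangle,\qquad A\mathcal RF=\mathcal RAF-u\,\partial_2F.\tag{2.1}
$$
Let $\delta=1-\frac13\langle s^4\rangle$. Taking $F=s^3$ and $F=sw_1$ in (2.1), and using $\langle\mu s^2\rangle=1$ and $\langle\mu s^4\rangle=3$, we get
$$
\langle w_1s^2\rangle=-\delta u,\qquad1-\kappa=\delta u^2,\qquad\langle ms^2\rangle=0,\qquad\langle ms^4\rangle=3\delta.\tag{2.2}
$$
In particular $\langle r^2s^2\rangle=L^2$.

### 2.2. Von Mises–Fisher measures.

Let $\mathbb E_x$ be the mean for the probability measure $Z_n(x)^{-1}e^{x\omega_1}d\omega$ on $\mathbb S^{n-1}$, with $x\ge0$. Set
$$
\varphi_n(x)=\mathbb E_x\,\omega_2^2=\frac{Z_n'(x)}{xZ_n(x)}.
$$
The product formula for Bessel functions gives $\varphi_n(x)=\sum_l2/(x^2+j_l^2)$, where the $j_l$ are the positive zeros of $J_{n/2-1}$. So $\varphi_n$ is decreasing. The function $x\varphi_n=\mathbb E_x\omega_1\le1$ is increasing, with derivative
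$$
\operatorname{Var}_x\omega_1=1-x^2\varphi_n^2-(n-1)\varphi_n\le\varphi_n.
$$
Together with $\varphi_n(0)=1/n$, this yields
$$
\frac1{n+x}\le\varphi_n(x)\le\frac2{n+x}.\tag{2.3}
$$

**Lemma 2.1.** *On $\mathbb S^{d-1}$, we have $c\,(d+x)\operatorname{Var}_x\phi\le\mathbb E_x|\nabla\phi|^2$.*

*Proof.* Let $d\ge6$ and $x>0$, and let $A_x$ be the operator associated with $\mathbb E_x|\nabla\phi|^2$. By Bochner's formula and Kato's inequality, its spectral gap is at least the bottom of the spectrum of $A_x+d-2+x\omega_1$. It is therefore at least the infimum of $A_xF/F+d-2+x\omega_1$, for any smooth $F>0$. For $F=1/y$ with $y=1+b+\omega_1$ and $b=(d-5)/(2x)$, this function equals
$$
d-2+x-\frac{(d-1)\omega_1+xb(1-\omega_1)}{y}-\frac{2(1-\omega_1^2)}{y^2}\ \ge\ d-2+x-\frac{(d-1)(1+\omega_1)}{2y}\ \ge\ x+\frac{d-3}2 .
$$

For the four remaining dimensions, we use the harmonic approximation of the Witten Laplacian [10, Chapter 11]. If $U$ is a Morse function with a single local minimum on a compact manifold, the gap of $e^{-xU}$ is bounded below by a positive multiple of $x$ for large $x$. This applies to $U=-\omega_1$. For bounded $x$, we compare with the uniform measure. ∎

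### 2.3. A moment lemma.

Let $a_n(r)=r^2\varphi_n(ur)$, so that $a_d(r)=\mathbb E[s^2\mid r]$ under $G$. The function $a_n/r$ is nondecreasing and $a_n/r^2$ is nonincreasing.

The density of $\zeta=r^2$ is proportional to $\zeta^{d/2-1}Z_d(u\sqrt\zeta)\,e^{-\gamma\zeta^2/4-(1-\alpha)\zeta/2}$. Since $\varphi_d$ decreases, the second derivative of its logarithm is at most $-\gamma/2$. We recall that a log-concave real random variable satisfies $\mathbb E\zeta^2\le C(\mathbb E|\zeta|)^2$.

**Lemma 2.2.** *We have $d-1+u^2\le\langle r^2\rangle\le L^2\le C(d+u^2)$ and $\delta\ge c\,\varepsilon$. In particular, $1-\kappa\ge c\,\varepsilon u^2$.*

*Proof.* We have $\langle r^2\rangle=d-1+\kappa+u^2$. Since $a_d$ is increasing with mean $1$, we also have $L^2=\langle r^2a_d\rangle\ge\langle r^2\rangle$.

Let $\langle\cdot\rangle'$ denote the mean for the probability density $s^2G$. Under it, the pair $(r,v_1)$ has the law that corresponds to dimension $d+2$, and the conditional mean of $s^2$ given $r$ is $3a_{d+2}(r)$. By (2.2), $\langle r^2\rangle'=L^2$ and $\delta=\operatorname{Cov}'(m,a_{d+2})$. For $r>\tilde r$,
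$$
a_{d+2}(r)-a_{d+2}(\tilde r)\ge\tfrac12\varphi_{d+2}(ur)\,(r^2-\tilde r^2).
$$
Let $\tilde r$ be an independent copy of $r$. By (2.3), the Cauchy–Schwarz inequality and log-concavity,
$$
\delta\ge\frac\gamma4\,\mathbb E'\frac{(r^2-\tilde r^2)^2}{d+2+u(r+\tilde r)}\ge\frac\gamma4\,\frac{(\mathbb E'|r^2-\tilde r^2|)^2}{d+2+2uL}\ge\frac{c\,\gamma}{L^2}\operatorname{Var}'(r^2).
$$

The function $\Xi=\mu r^2-uv_1-d-2$ satisfies $\langle F\,\Xi\rangle'=\langle v\cdot\nabla F\rangle'$. Taking $F=1$, $r^2$ and $\Xi$, we find that $\operatorname{Cov}'(r^2,\Xi)=2L^2$ and
$$
\langle\Xi^2\rangle'=2(d+2)+u\langle v_1\rangle'+2\gamma\langle r^4\rangle'\le C(1+\alpha)L^2 .
$$
Hence $\operatorname{Var}'(r^2)\ge cL^2/(1+\alpha)$, and $\delta\ge c\,\varepsilon$.

In particular $\kappa\le1$ and $\langle s^4\rangle\le3$. Therefore $L^2\le\|r^2\|\,\|s^2\|\le C\langle r^2\rangle\le C(d+u^2)$. ∎

### 2.4. Poincaré inequality.

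**Proposition 2.1.** *For all $\phi\in V$, we have $\|\phi-\langle\phi\rangle\|\le C\|\nabla\phi\|$.*

*Proof.* If $\alpha\le1/2$, the Hessian of $-\log G$ is at least $1/2$, and the Bakry–Émery criterion [2] applies. Let $\alpha>1/2$. As in [5], we separate the radius from the direction.

Let $\phi$ be real, $\bar\phi(r)=\mathbb E[\phi\mid r]$ and $\psi=\phi-\bar\phi$. Lemma 2.1 and (2.3) give
$$
\mathbb E[\psi^2\mid r]\le C\,a_d(r)\,\mathbb E[|\nabla\phi|^2\mid r].\tag{2.4}
$$
We have $\bar\phi'=\mathbb E[\partial_r\phi\mid r]+u\operatorname{Cov}(\phi,\omega_1\mid r)$, and $u^2a_d\operatorname{Var}(\omega_1\mid r)\le(ur\varphi_d)^2\le1$. Hence
$$
\|\nabla\bar\phi\|+\|\nabla\psi\|\le C\|\nabla\phi\|.
$$

*The radial part.* The radius has density $e^{-W}$, where $W'=r(\mu-\Theta)$ and $\Theta=(d-1)r^{-2}+u^2\varphi_d(ur)$. Since $\mu$ increases and $\Theta$ decreases, $W'$ has a single zero $r_0$. If $r_0\le L$, then $\Theta(r_0)\le1$, so $d-1\le r_0^2$ and $u^2\le d+ur_0$. By Lemma 2.2, $r_0\ge cL$ in all cases, and so $\gamma r_0^2\ge c$. It follows that
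$$
\operatorname{sgn}(r-r_0)\,W'(r)\ge\Big|1-\frac{r^2}{r_0^2}\Big|\Big(\gamma r_0^2\,r+\frac1r\Big)\ge c\min(1,|r-r_0|).
$$
Thus the mass lying beyond $r$, on the side opposite to $r_0$, is at most $Ce^{-W(r)}$. Hardy's inequality on each side of $r_0$ gives $\|\bar\phi-\bar\phi(r_0)\|\le C\|\nabla\bar\phi\|$.

*The angular part.* Since $u\le L$, and $\mu\ge1$ for $r\ge L$, we have $\nabla^*\big((r-L)_+\,v/r\big)\ge(r-L)_+^2-d$. Integrating against $\psi^2$ gives
$$
\|(r-L)_+\psi\|^2\le2d\|\psi\|^2+4\|\nabla\psi\|^2.
$$
By (2.3) and Lemma 2.2, $a_d(L)\le C$, so $a_d(r)\le C\big(1+(r-L)_+^2/L^2\big)$. Since $d\le2L^2$, we deduce from (2.4) that
$$
\|\psi\|^4\le\langle\psi^2/a_d\rangle\,\langle a_d\psi^2\rangle\le C\|\nabla\phi\|^2\big(\|\psi\|^2+\|\nabla\phi\|^2\big).
$$
Hence $\|\psi\|\le C\|\nabla\phi\|$. ∎

## 3. Estimates on the collision invariants.

### 3.1. Comparison with the Gaussian measure.

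A polynomial is *admissible* if it involves at most four of the variables $w_i$, and its degree and coefficients are bounded by universal constants. We may rotate the coordinates about the axis $\mathbf e_1$ at any time. Set
$$
\nu_1=\sqrt\varepsilon\,(1+u)\le2,\qquad\nu_i=\sqrt\varepsilon\quad(i\ge2).
$$
Substituting $r^2=L^2+m/\gamma$ in $\nabla^*v=\mu r^2-uv_1-d$, we obtain, for any smooth $F$,
$$
mF=\varepsilon\,\nabla^*(Fv)+\varepsilon\,(v\cdot\nabla F+uw_1F+\xi F),\qquad\xi=d+u^2-L^2-m^2/\gamma.\tag{3.1}
$$
So $m$ is small in a weak norm, even when $\alpha$ is very large.

**Lemma 3.1.** *For $p<\infty$, the norms $\|w_i\|_p$, $\|r/L\|_p$ and $\|\xi\|_p$ are bounded in terms of $p$ only. If $F$ is admissible, then*
$$
mv_iF=\nabla^*Z+F_1,\qquad\|Z\|_4\le C\nu_i,\qquad\|F_1\|_4\le C\nu_1\nu_i,\tag{3.2}
$$
$$
\langle w_iF\rangle=\langle\partial_iF\rangle+O(\nu_1\nu_i).\tag{3.3}
$$

*Proof.* A Poincaré inequality controls all centered moments of Lipschitz functions [2, Section 4.4]. This gives the bounds on $w_i$ and $r/L$. Applied to the uniformly log-concave law of $r^2$, it gives $\|m-\langle m\rangle\|_p\le C_p\sqrt\gamma$. Since $\langle ms^2\rangle=0$, we get $\|m\|_p\le C_p\sqrt\gamma$.

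The mean of (3.1) with $F=s^2$ reads $d+u^2-L^2=\langle m^2s^2\rangle/\gamma-1-\kappa$. This bounds $\xi$.

Now (3.2) is (3.1) applied to $v_iF$, because $\varepsilon L\le\sqrt\varepsilon$. Finally (3.3) follows from $\langle(w_i+mv_i)F\rangle=\langle\partial_iF\rangle$. ∎

By induction on the degree, the mean of an admissible polynomial differs from its standard Gaussian mean by $O(\nu_1^2)$. The difference is $O(\sqrt\varepsilon)$ if the polynomial depends only on $v_\perp$. In particular $\kappa=1+O(\nu_1^2)$.

### 3.2. The correctors.

Define
$$
\chi_i=Nw_i,\qquad n_i=\langle w_i\chi_i\rangle=\|\nabla\chi_i\|^2\le C,\qquad E_i=w_i-\chi_i,\qquad q_i=w_i-\frac{\kappa_i}{n_i}\,\chi_i .
$$
For $i\ge2$, the $\chi_i$ are the generalized collision invariants [1, 11]. We have $AE_i=mv_i$, and $q_i$ is orthogonal to $1,w_1,\dots,w_d$. Moreover
$$
\|\nabla q_i\|^2=1-\kappa_i^2/n_i\le\|\nabla E_i\|^2.
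$$
For a real unit vector $b\perp\mathbf e_1$, the function $b\cdot q$ is a rotated copy of $q_2$.

**Lemma 3.2.** *We have $\|\nabla E_i\|+\|E_i\|_4\le C\nu_i$ and $n_1\le1+C\sqrt\varepsilon$. If $i\ge2$, or if $\kappa\ge1/2$, then $\|q_i\|_4\le C\nu_i$ and*
$$
q_i=b_iE_i+(1-b_i)w_i,\qquad b_i=1+O(\nu_i^2).\tag{3.4}
$$

*Proof.* Write $AE_i=\nabla^*Z+F_1$ as in (3.2). Testing with $E_i$ gives $\|E_i\|_V\le C\nu_i$. Testing with $E_i^3$, after the usual truncation, gives
$$
\|E_i\nabla E_i\|^2\le C\big(\nu_i^2\|E_i\|_4^2+\nu_i\|E_i\|_4^3\big).
$$
Proposition 2.1 applied to $E_i^2$ gives $\|E_i\|_4^4\le\|E_i\|^4+C\|E_i\nabla E_i\|^2$. So $\|E_i\|_4\le C\nu_i$. Formula (3.4) holds with $b_i=\kappa_i/n_i=(1-\|\nabla q_i\|^2)/\kappa_i$, and it implies the bound on $\|q_i\|_4$.

Next, $w_1=\nabla^*\mathbf e_1-mv_1$. By (3.1) with $F=v_1$,
$$
(1+\varepsilon u^2)\,w_1=\nabla^*(\mathbf e_1-\varepsilon uv)-\varepsilon\nabla^*(w_1v)-\varepsilon(v_1+uw_1^2+\xi v_1).
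$$
We have $\|\mathbf e_1-\varepsilon uv\|^2=1-2\varepsilon u^2+\varepsilon^2u^2\langle r^2\rangle\le1$. Testing with $\chi_1$ gives $n_1\le(1+C\sqrt\varepsilon)\sqrt{n_1}$. ∎

### 3.3. The coupling between speed and direction.

Near the threshold, the damping $1-\kappa$ of the average speed degenerates. The next lemma shows that its coupling with the direction degenerates at a matching rate.

**Lemma 3.3.** *If $\kappa\ge1/2$, then $|\langle sw_1q_2\rangle|+|\langle s^2q_1\rangle|\le C\nu_1\sqrt{1-\kappa}$.*

*Proof.* For admissible $F$, let $\tilde F$ be the polynomial with $\langle\tilde F\rangle=0$ such that $-\Delta\tilde F+w\cdot\nabla\tilde F-F$ is constant. It is admissible, and $A(NF-\tilde F)+mv\cdot\nabla\tilde F$ is constant. By (3.2), $\|NF-\tilde F\|_V\le C\nu_1$. Therefore
$$
\langle FE_i\rangle=\mathcal E(NF,E_i)=\langle mv_i\tilde F\rangle+O(\nu_1^2)=O(\nu_1^2).\tag{3.5}
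$$
If $u\ge1$, then $\sqrt{1-\kappa}\ge c\,\nu_1$ by Lemma 2.2, and we conclude with (3.4).

Let $u\le1$, and set $E=E_1+iE_2$. Then $AE=m(v_1+is)$, and (2.1) gives $A(\mathcal R-i)E=-u\,\partial_2E$. Let $F$ be admissible and $F_0=F-\langle F\rangle$. We test this equation with $NF$, and combine the result with $\langle\mathcal R(F_0E)\rangle=u\langle sF_0E\rangle$. This gives
$$
\langle E\,(\mathcal R+i)F\rangle=u\,\langle sF_0E\rangle+u\,\langle NF\;\partial_2E\rangle .
$$
The first mean on the right is $O(\varepsilon)$ by (3.5). In the second one, we may replace $NF$ by $\tilde F$, with an error $O(\varepsilon)$. Then
$$
\langle\tilde F\,\partial_2E\rangle=\langle(s\tilde F-\partial_2\tilde F)E\rangle+\langle ms\tilde FE\rangle=O(\varepsilon),
$$
by (3.5), (3.2) and Lemma 3.2.

On quadratic forms in $(v_1,s)$, the operator $\mathcal R+i$ has eigenvalues $-i$, $i$, $3i$, so it is invertible. Hence $\langle s^2E\rangle$ and $\langle sv_1E\rangle$ are $O(u\varepsilon)$. By (2.2), $\langle s^2w_1\rangle$ and $\langle s^2v_1\rangle$ are $O(u)$. So (3.4) shows that $\langle s^2q_1\rangle$ and $\langle sw_1q_2\rangle=\langle sv_1q_2\rangle$ are $O(u\varepsilon)$. Finally $u\varepsilon\le C\nu_1\sqrt{1-\kappa}$ by Lemma 2.2. ∎

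## 4. Linear stability at all wave numbers.

### 4.1. Perturbation around a stationary state.

Write $f=G(1+g)$, $\rho=\langle g\rangle$ and $j=\langle wg\rangle$. In the frame moving with velocity $u\mathbf e_1$, the equation reads
$$
\partial_tg+w\cdot\nabla_xg+A\big(g-\theta\,(K*j)\cdot w\big)=\nabla^*Y[g],\qquad Y[g]=\theta\,\frac{K*j}{1+K*\rho}\,(g-K*\rho).\tag{4.1}
$$
At the wave number $k$, the linear part is $\partial_tg=\mathcal L_kg$, where
$$
\mathcal L_kg=-i\tau g-A(g-z\,j\cdot w),\qquad\tau=k\cdot w,\qquad z=\theta\hat K(k)\in[-1,1].
$$
This operator is associated with a bounded form on $V$, and
$$
\operatorname{Re}\langle\bar g\,\mathcal L_kg\rangle\le-\tfrac12\|\nabla g\|^2+\tfrac12\|g\|^2.\tag{4.2}
$$
So it has compact resolvent and generates an analytic semigroup $S_k(t)$.

Let $k\ne0$, let $z\in[-1,1]$ be arbitrary, and let $\mathcal L_kg=\lambda g$ with $g\ne0$. Set $J=zj$ and $g=\rho+J\cdot w+\phi$. Then
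$$
(\lambda+i\tau)g+A\phi=0,\qquad\phi=\sum_i\frac{1-z\kappa_i}{n_i}\,j_i\chi_i+p,\tag{4.3}
$$
where $p$ is orthogonal to $1,w_1,\dots,w_d$. Define
$$
y^2=\|\nabla p\|^2+\sum_i\frac{1-z\kappa_i}{n_i}|j_i|^2,\qquad\Gamma=-\operatorname{Re}\lambda\,\|g\|^2,\qquad\beta=\|w_1\|_4,\qquad\ell=|k_\perp|+\beta|k_1|.
$$
We have $\|\tau\|_4\le C\ell$ and
$$
\|\phi\|_V+\sqrt{1-\kappa}\,|J_1|\le Cy,\qquad|J|\le|j|\le|J|+Cy.\tag{4.4}
$$

We test (4.3) in three ways. First we use $\bar g$. Since $w_i=\frac{\kappa_i}{n_i}\chi_i+q_i$, and the $\chi_i$ are $\mathcal E$-orthogonal to $p$ and to the $q_l$, we obtain
$$
y^2=\Gamma-\operatorname{Re}\mathcal E(p,\bar J\cdot q).\tag{4.5}
$$

Second, we use $1$ and $b\cdot w$, for unit vectors $b$. This gives
$$
|\lambda\rho|\le C\ell(|J|+y),\qquad\big|\lambda j+i\rho\,(\kappa k_1\mathbf e_1+k_\perp)\big|\le C\ell(|J|+y)+Cy.\tag{4.6}
$$

Third, we use $Q=\bar J\cdot q$ or $Q=\bar J_\perp\cdot q$. Since $Q$ is orthogonal to $1$ and $w$,
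$$
-\mathcal E(p,Q)=\langle(\lambda+i\tau)\phi\,Q\rangle+i\langle\tau\,(J\cdot w)\,Q\rangle .
$$
By symmetry, $\langle\tau(J\cdot w)Q\rangle$ is the sum of a real number, of $J_1(k_\perp\cdot\bar J_\perp)\langle sw_1q_2\rangle$ and, for the first choice of $Q$ only, of $\bar J_1(k_\perp\cdot J_\perp)\langle s^2q_1\rangle$. Hence
$$
|\operatorname{Re}\mathcal E(p,Q)|\le Cy\,(|\lambda|+\ell)\,\|Q\|_4+B\,|k_\perp||J_1||J_\perp|.\tag{4.7}
$$
Here $B=|\langle sw_1q_2\rangle|+|\langle s^2q_1\rangle|$ for the first choice, and $B=|\langle sw_1q_2\rangle|$ for the second.

### 4.2. Location of the eigenvalues.

The next proposition fixes $\varepsilon_0$. It is the only place where the smallness of $\varepsilon$ is used.

**Proposition 4.1.** *If $\varepsilon$ is below a universal constant, then $\Gamma>\varepsilon\min(1,\ell)^2|J|^2$. In particular $\operatorname{Re}\lambda<0$.*

*Proof.* If $J=0$, then $\Gamma=\|\nabla g\|^2$. This is positive, because a constant cannot solve (4.3) when $k\ne0$. So we may assume $|J|=1$. Suppose for contradiction that $\Gamma\le\varepsilon\min(1,\ell)^2$. We distinguish two regimes.

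* **Regime I:** $u\le\varepsilon^{-1/3}$. We set $\nu=\nu_1\le2\varepsilon^{1/6}$ and $Q=\bar J\cdot q$. Here $\kappa\ge1/2$.
* **Regime II:** $u>\varepsilon^{-1/3}$. Here $1-\kappa\ge c\,\varepsilon^{1/3}$. We set $\nu=\sqrt{\varepsilon/(1-\kappa)}\le C\varepsilon^{1/3}$ and $Q=\bar J_\perp\cdot q$.

In both regimes, Lemmas 3.2 and 3.3 give
$$
\|\nabla Q\|+\|Q\|_4\le C\nu,\qquad B\le C\nu\sqrt{1-\kappa}.\tag{4.8}
$$

*Step 1. An upper bound on $y$.* In Regime II, Lemma 3.2 gives
$$
n_1\|\nabla q_1\|^2=n_1-\kappa^2\le2(1-\kappa)+C\sqrt\varepsilon\le3(1-\kappa).
$$
So $|\mathcal E(p,\bar J_1q_1)|\le\frac{\sqrt3}2y^2$, and this term can be absorbed in (4.5). In both regimes, we obtain
$$
c\,y^2\le\varepsilon\min(1,\ell)^2+|\operatorname{Re}\mathcal E(p,Q)|.\tag{4.9}
$$
The Cauchy–Schwarz inequality gives $y\le C\nu$. In Regime II it even gives $y\le C\sqrt\varepsilon$, so that $|J_1|\le C\nu$ by (4.4).

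Multiply the second inequality of (4.6) by $|\lambda|$ and use the first one. Since $\kappa\le\beta$ and $|j|\ge1$, we get $|\lambda|^2\le C\ell^2+C|\lambda|(\ell+y)$, that is, $|\lambda|\le C(\ell+y)$. Then (4.4) and (4.7)–(4.9) give $y^2\le C\varepsilon\ell^2+C\nu y(\ell+y)$. As $\nu$ is small, we conclude that
$$
y\le C\nu\min(1,\ell),\qquad|\lambda|\le C\ell.
$$
Testing (4.3) with an admissible polynomial $\psi$ of mean zero now gives
$$
\big|\,i\langle\tau\,(J\cdot w)\,\psi\rangle+(\lambda J+i\rho k)\cdot\langle w\psi\rangle\big|\le Cy(1+\ell)\le C\nu\ell.\tag{4.10}
$$
We show that (4.10) cannot hold for all such $\psi$.

*Step 2. Regime I.* Let $\hat k=k/|k|$, and let $\psi$ be the component of $(\hat k\cdot w)(\bar J\cdot w)$ orthogonal to $1$ and $w$. It is admissible after a rotation about $\mathbf e_1$. The left side of (4.10) equals $|k|\,\|\psi\|^2$. By comparison with Gaussian moments,
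$$
\|\psi\|^2=1+|\hat k\cdot J|^2+O(\nu^2).
$$
Since $\ell\le C|k|$, we obtain $1\le C\nu$, a contradiction.

*Step 3. Regime II, longitudinal part of $k$.* Since $|J_1|\le C\nu$, we may rotate the coordinates about $\mathbf e_1$ so that $|J_2|\ge1/2$. Let $\psi$ be an admissible polynomial in $(w_1,s)$, odd in $s$ and orthogonal to $s$. Set $\sigma=|\langle w_1s\psi\rangle|\le C$. Then (4.10) reads $\sigma|k_1J_2+k_2J_1|\le C\nu\ell$, and so
$$
\sigma|k_1|\le C\nu\ell.
$$
By (3.3), we have $\langle w_1s^2\rangle=O(\sqrt\varepsilon)$, $\langle w_1^2s^2\rangle=\kappa+O(\sqrt\varepsilon)$ and $\langle s^4\rangle=3+O(\sqrt\varepsilon)$.

If $\kappa\ge\varepsilon^{1/4}$, take $\psi=s\,(w_1-\langle w_1s^2\rangle)$. Then $\sigma\ge\frac12\varepsilon^{1/4}$, and $\nu\beta/\sigma\le C\varepsilon^{1/12}$.

If $\kappa<\varepsilon^{1/4}$, take $\psi=s^3-\langle s^4\rangle s$. From (2.1) with $F=w_1s^3$, and (2.2),
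$$
u\,\langle w_1s\psi\rangle=(3-\langle s^4\rangle)(\kappa-1)+3\langle w_1^2s^2\rangle-\langle s^4\rangle=-3+O(\varepsilon^{1/4}).
$$
So $\sigma\ge1/u\ge\sqrt\varepsilon$. On the other hand $\nu\le2\sqrt\varepsilon$, and $\beta\le\|w_1\|^{1/3}\|w_1\|_8^{2/3}\le C\varepsilon^{1/24}$.

In both cases, we have proved that
$$
\beta|k_1|\le C\varepsilon^{1/24}\ell.\tag{4.11}
$$

*Step 4. Regime II, transverse part of $k$.* By (4.11), $|k_\perp|\ge\ell/2$. Then (4.6) gives $|\rho|\le C$. Let $\hat k_\perp=k_\perp/|k_\perp|$, and let $\psi$ be $(\hat k_\perp\cdot v)(\bar J_\perp\cdot v)$ minus its mean. Comparison with Gaussian moments gives $\|\psi\|^2\ge|J_\perp|^2-C\sqrt\varepsilon\ge1/2$. Since $\psi$ is even in $v_\perp$, (4.10) gives
$$
|k_\perp|\,\|\psi\|^2\le C\nu\ell+|k_1J_1\langle w_1^2\psi\rangle|+|\lambda J_1+i\rho k_1|\,|\langle w_1\psi\rangle|\le C\nu\ell+C\beta|k_1|.
$$
With (4.11), this yields $1\le C\varepsilon^{1/24}$, a contradiction. ∎

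**Corollary 4.1.** *Assume (H). If $0<|k|\le1$ and $|\lambda|\le C'|k|$, then $\operatorname{Re}\lambda\le-c'|k|^2$.*

*Proof.* Proposition 4.1 gives $|k|^2|J|^2\le C'\Gamma$. We apply (4.7) with $Q=\bar J\cdot q$. If $u>0$, then $|J_1|\le C'y$ by (4.4). If $u=0$, then $B=0$ by parity. So (4.5) gives $y^2\le\Gamma+C'|k||J|y$, whence $y^2\le C'\Gamma$.

By (4.6), $|k|^2|\rho|^2\le C'\Gamma$ as well. Altogether $|k|^2\|g\|^2\le C'\Gamma$, which is the claim. ∎

### 4.3. Decay of the semigroup.

Let $I=\{i:\theta\kappa_i=1\}$. This set is $\{2,\dots,d\}$ if $D<D_*$, it is $\{1,\dots,d\}$ if $D=D_*$, and it is empty if $D>D_*$. Define
$$
Pg=\langle g\rangle+\sum_{i\in I}\frac{\langle\chi_ig\rangle}{n_i}\,w_i,\qquad k_*=\min(1,|k|).
$$

**Proposition 4.2.** *Assume (H). Then $\|S_0(t)-P\|\le C'e^{-c't}$, and for all $k$ and all $t\ge0$,*
$$
\|S_k(t)\|+\sqrt{1+t}\,\big(\|S_k(t)(1-P)\|+\|(1-P)S_k(t)\|\big)\le C'e^{-c'k_*^2t}.
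$$

*Proof.* *The case $k=0$.* If $\mathcal L_0g=\lambda g$ with $\lambda\ne0$, then $\langle g\rangle=0$. Testing with $N\bar g$ gives
$$
\lambda\langle g\,N\bar g\rangle=\theta|j|^2-\|g\|^2\le0,
$$
so $\lambda$ is real and negative. The kernel of $\mathcal L_0$ is the range of $P$, and $P\mathcal L_0=0$. So $0$ is a semisimple eigenvalue with spectral projection $P$, and the first estimate follows.

*Small $k$.* We argue as in [12]. As an operator from $V$ to $L^2(G)$, $\mathcal L_k-\mathcal L_0$ equals $-i\tau$ up to a term of order $|k|^2$. By perturbation theory [15], there is $k_0>0$ such that, for $|k|\le k_0$, the operator $\mathcal L_k$ has a spectral projection $P_k$ with
$$
\|P_k-P\|\le C'|k|,\qquad\|S_k(t)(1-P_k)\|\le C'e^{-c't}.
$$
In a uniformly well-conditioned basis, the restriction of $\mathcal L_k$ to the range of $P_k$ is a matrix $M_k$ with $\|M_k+iP\tau P\|\le C'|k|^2$.

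In the basis $(1,(w_i)_{i\in I})$, the matrix $P\tau P$ is real and symmetric. Indeed, the two entries that couple $1$ and $w_i$ equal $k_i$. The block indexed by $I$ is $bk_1$ times the identity, where $b=\langle sw_1\chi_2\rangle/n_2$ vanishes if $u=0$.

So the Hermitian part of $M_k$ has norm at most $C'|k|^2$. The same then holds for the strictly triangular part of its Schur form. By Corollary 4.1, the diagonal entries have real parts at most $-c'|k|^2$. The Duhamel expansion in the triangular part is a finite sum, and gives
$$
\|e^{tM_k}\|\le C'(1+|k|^2t)^de^{-c'|k|^2t}.
$$
Since $P_k(1-P)$ and $(1-P)P_k$ have norms at most $C'|k|$, the estimates follow, with a smaller $c'$.

*The case $|k|\ge k_0$.* We claim that $(\lambda-\mathcal L_k)^{-1}$ is bounded uniformly for $\operatorname{Re}\lambda\ge0$ and $|k|\ge k_0$. Otherwise there are sequences with $\|g_n\|=1$ and $(\lambda_n-\mathcal L_{k_n})g_n\to0$. By (4.2), a subsequence of $g_n$ converges weakly in $V$ and strongly in $L^2(G)$ to some $g\ne0$.

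If $(\lambda_n,k_n)$ stays bounded, the limit contradicts Proposition 4.1. If not, we divide the equation by $|\lambda_n|+|k_n|$. In the limit, $(\lambda'+ik'\cdot w)g=0$ for some $(\lambda',k')\ne0$, which forces $g=0$. This proves the claim.

By the Gearhart–Prüss theorem [13, Theorem V.1.11], a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on the right half-plane. We apply it to the direct sum of the $S_k$ along an arbitrary sequence of wave numbers $|k|\ge k_0$, which (4.2) allows. This gives $\|S_k(t)\|\le C'e^{-c't}$ uniformly in $|k|\ge k_0$. ∎

For $D<D_*$, the eigenvalues of $P\tau P$ are $bk_1$, with multiplicity $d-2$, and
$$
\tfrac12bk_1\pm\big(\tfrac14b^2k_1^2+|k_\perp|^2\big)^{1/2}.
$$
The last two are the frequencies of the anisotropic sound waves predicted by Toner and Tu [20]. The proof shows that all these modes are damped at a rate comparable to $|k|^2$.

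## 5. Control of the nonlinearity and proof of Theorems 1.1 and 1.2.

### 5.1. The Duhamel term.

Let $\omega_t(k)=(1+|k|\sqrt{1+t})^{-d-2}$. By scaling, and since $d+2>d+1$, convolution in $k$ satisfies
$$
\omega_t*\omega_t\le\frac{C'\omega_t}{(1+t)^{d/2}},\qquad(k_*\omega_t)*\omega_t\le C'\,\frac{(1+t)^{-1/2}+k_*}{(1+t)^{d/2}}\,\omega_t.\tag{5.1}
$$
Moreover, for $0\le n\le t$,
$$
\omega_n\le(1+k_*\sqrt{t-n})^{d+2}\,\omega_t.\tag{5.2}
$$

**Lemma 5.1.** *Fix $k$, and let $h$ solve $\partial_th=\mathcal L_kh+\nabla^*(Y_1+Y_2+Y_3)$ with $h(0)=0$. Assume that*
$$
\|Y_1\|\le\frac{\omega_t}{(1+t)^{5/4}},\qquad\|Y_2\|\le\frac{k_*\,\omega_t}{1+t},\qquad\|Y_3\|\le\frac{\omega_t}{1+t},\qquad P\nabla^*Y_3=0.
$$
*Then $\|h(t)\|+(1+t)^{1/4}\|(1-P)h(t)\|\le C'\omega_t$.*

*Proof.* We cut the source into the time intervals $[n,n+1]$. For a source $\nabla^*Y$ supported in one of them, (4.2) shows that the solution $h_n$ satisfies $\|h_n\|\le C\sup\|Y\|$ on that interval. If moreover $P\nabla^*Y=0$, then $\partial_tPh_n=P(\mathcal L_k-\mathcal L_0)h_n$, so that $\|Ph_n\|\le C'k_*\sup\|Y\|$ there.

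After time $n+1$, we use Proposition 4.2. Half of the exponential absorbs the factor in (5.2). The other half turns a factor $k_*$ into $C'(1+t-n)^{-1/2}$. So the contribution of the interval $[n,n+1]$ to $\|h(t)\|$ is at most
$$
C'\big[(1+n)^{-5/4}+(1+n)^{-1}(1+t-n)^{-1/2}\big]\,\omega_t .
$$
Its contribution to $\|(1-P)h(t)\|$ is bounded by the second term alone. We conclude with
$$
\sum_{0\le n\le t}(1+n)^{-1}(1+t-n)^{-1/2}\le C(1+t)^{-1/2}\log(2+t).\qquad∎
$$

### 5.2. Proof of Theorem 1.1.

We work in the Banach space of real functions $g$ whose Fourier transform in $x$ is continuous in $(t,k)$ with values in $L^2(G)$, with the norm
$$
\|g\|_{\mathcal X}=\sup_{t\ge0,\ k}\ \omega_t(k)^{-1}\Big(\|\hat g(t,k)\|+(1+t)^{1/4}\|(1-P)\hat g(t,k)\|\Big).
$$
We have $\|\hat g_{\rm in}(k)\|\le C'\eta\,\omega_0(k)$. By Proposition 4.2 and (5.2), the solution of the linear equation has norm at most $C'\eta$.

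Let $\|g\|_{\mathcal X}$ be small. By (5.1), we may expand $(1+K*\rho)^{-1}$ in a power series. Write $Pg=\rho+g^0$ and $j^0=\langle wg^0\rangle$. Then
$$
\theta^{-1}Y[g]=(K*j^0)\,g^0+(K*j)(\rho-K*\rho)+Y^\flat .
$$
Each term of $Y^\flat$ either is at least cubic, or is quadratic and contains $(1-P)g$. Since $d\ge2$, the three parts fit Lemma 5.1, up to a factor $C'\|g\|_{\mathcal X}^2$.

* By (5.1), $Y^\flat$ is of the type $Y_1$.
* Since $|1-\hat K|\le C'k_*$, the second bound in (5.1) shows that the middle term is of the type $Y_1+Y_2$.
* The first term is of the type $Y_3$. Indeed, $P\nabla^*$ of this term is a combination of the means $\langle w_n\,\partial_l\chi_i\rangle$ with $i,l,n\in I$. These vanish, because $G$ is invariant under the simultaneous change of sign of the coordinates indexed by $I$.

Differences are estimated in the same way, by multilinearity. So the Duhamel map of (4.1) is a contraction on a ball of radius $C'\eta$ when $\eta$ is small. The decay rates follow from the Hausdorff–Young inequality and $\|\omega_t\|_{L^{p'}}\le C'(1+t)^{-d/(2p')}$, where $1/p+1/p'=1$.

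It remains to check the sign. The function $1+g$ solves
$$
(\partial_t+w\cdot\nabla_x+A)(1+g)=\theta\,\nabla^*\big(U(1+g)\big),\qquad U=\frac{K*j}{1+K*\rho},
$$
and $U$ is bounded. By (4.2) and the decay of $\omega_t$ in $k$, $g$ belongs to $L^2_{\rm loc}(\mathbb R_+;H^1(\mathbb R^d;V))$. We may therefore test with the negative part $(1+g)_-\le|g|$. Grönwall's lemma shows that it vanishes for all $t$. ∎

### 5.3. Proof of Theorem 1.2.

On the torus, the nonzero wave numbers are bounded away from $0$. Let $S(t)$ be the linear semigroup, and let $\bar P$ be $P$ applied to the spatial average. By Proposition 4.2, $S(t)(1-\bar P)$ decays like $e^{-c't}$ on every Fourier mode, uniformly. Fix $0<\Lambda<c'$ and set
$$
\|h\|_{\mathcal Y}=\sup_{t\ge0,\ k}\ e^{\Lambda t}(1+|k|)^{d+2}\|\hat h(t,k)\|.
$$

Let $D<D_*$. For small $b\perp\mathbf e_1$, set $\mathbf u_b=\sqrt{u^2-|b|^2}\,\mathbf e_1+b$. The rotated Gibbs state corresponds to the stationary solution
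$$
g_b=e^{(\mathbf u_b-u\mathbf e_1)\cdot v}-1
$$
of (4.1). It depends smoothly on $b$ in $L^2(G)$, and its differential at $b=0$ is $b\mapsto b\cdot v$, which takes its values in the range of $\bar P$.

We look for $g=g_b+h$. With $\mathcal N=\nabla^*\big(Y[g_b+h]-Y[g_b]\big)$, we solve the system
$$
h(t)=S(t)(1-\bar P)(g_{\rm in}-g_b)+\int_0^tS(t-t')(1-\bar P)\mathcal N\,dt'-\int_t^\infty\bar P\mathcal N\,dt',
$$
$$
b\cdot v=\bar P\,(g_{\rm in}-g_b+b\cdot v)+\int_0^\infty\bar P\mathcal N\,dt' .
$$
The right side of the second equation has zero mass, so it is indeed a linear form in $v_\perp$.

The map $Y$ is analytic and vanishes to second order at $0$. Hence
$$
\|Y[g_b+h]-Y[g_b]\|_{\mathcal Y}\le C'(|b|+\|h\|_{\mathcal Y})\|h\|_{\mathcal Y},
$$
with a corresponding Lipschitz bound in $(b,h)$. We estimate the integrals on unit time intervals, as in Lemma 5.1. The system then defines a contraction on the set $|b|+\|h\|_{\mathcal Y}\le C'\eta$ when $\eta$ is small.

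At the fixed point, $h(0)=g_{\rm in}-g_b$, so $g_b+h$ solves (4.1) with datum $g_{\rm in}$. The theorem follows, with $\mathbf u_\infty$ equal to $\mathbf u_b$ expressed in the original units.

If $D>D_*$, then $\bar P$ only records the mass, and the same argument applies with $b=0$ and $g_b=0$. Nonnegativity is proved as in Section 5.2. ∎
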